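\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\agen}{\mathfrak a^{\operatorname{gen},+}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title[Large toric periods and heights of maximal flats]{Large values of toric periods and the heights of maximal flats: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11F03, 11F72}

\begin{document}

\begin{abstract}
We give a short proof of Michels' omega result for toric periods of Hecke-Maass forms on anisotropic forms of $\mathbf{PGL}_3$. The off-diagonal terms in both trace formulas are bounded by the same integration by parts. The argument removes the $o(1)$ from the exponent, and it extends the accompanying mean square asymptotic to all compact locally symmetric spaces of non-compact type.
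\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of a theorem of Michels on large values of toric periods. The notation is explained in \S\ref{secprelim} and \S\ref{secadelic}. A real spectral parameter is called \emph{generic} if it is regular and lies in no proper subspace spanned by roots.

\begin{theorem}\label{thmmain}
Let $\mathbf G$ be an anisotropic $\mathbb Q$-form of $\mathbf{PGL}_3$ of real rank $r \geq 1$, and $\mathbf H \subset \mathbf G$ a maximal torus of real rank $r$, with splitting field $E$. Fix an adelic locally symmetric space $X$ for $\mathbf G$, an orthonormal basis $(f_j)$ of $L^2(X)$ of Hecke-Maass forms with spectral parameters $\nu_j$, and a compact set $D$ of generic parameters. Then there is $C>0$ such that
\[ \max_{\lVert \nu_j - t\nu\rVert \leq C} (1+|t|)^r \, \lvert \mathscr P_{\mathbf H}(f_j)\rvert^2 \gg \bigl(\log\log(3+|t|)\bigr)^{6/[E:\mathbb Q]} \]
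uniformly for $\nu \in D$ and $t \in \mathbb R$.
\end{theorem}

This is \cite[Theorem 1.2]{Mic}, except that the exponent there carries an $o(1)$. Since $[E:\mathbb Q]\leq 12$, it contains the version in terms of Laplace eigenvalues \cite[Theorem 1.1]{Mic}.

\subsection{Spectral resonance}

Large periods are found by comparing a relative trace formula with an ordinary one, after inserting the same positive Hecke operator in both. Iwaniec and Sarnak \cite{IS} did this for values at CM points of hyperbolic surfaces. Mili\'cevi\'c \cite{Mil} improved their bound with a resonator of the kind used by Soundararajan \cite{Sou}, and Michels \cite{MicGeo} treated closed geodesics.

In higher rank the main obstacle is archimedean: one has to estimate integrals of spherical functions over pairs of maximal flats. In \cite{Mic} the main term is evaluated by stationary phase along a critical manifold, whose geometry is worked out in the companion article \cite{MicFlat}. The other terms are bounded in terms of the distance to a union of cosets of Levi subgroups, using {\L}ojasiewicz's inequality and van der Corput estimates of unspecified order. The ordinary trace formula and the passage to a sharp spectral window are taken from Brumley and Marshall \cite{BM}.

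\subsection{A mean square asymptotic}

Our archimedean argument is the same for every semisimple group, and it gives the following at little extra cost. We write $\beta$ for the Plancherel density.

\begin{theorem}\label{thmmean}
Let $X$ be a compact locally symmetric space of non-compact type and rank $r$, and $\mathscr F \subset X$ a compact maximal flat. Fix an orthonormal basis $(f_j)$ of Maass forms and a compact set $D$ of generic parameters. Then there is $C>0$ such that
\[ \sum_{\lVert \nu_j - t\nu\rVert \leq C} \lvert \mathscr P_{\mathscr F}(f_j)\rvert^2 \asymp \beta(t\nu)\, t^{-r} \]
uniformly for $\nu\in D$ and $t \geq 1$.
\end{theorem}

Michels \cite[Theorem 1.3]{Mic} proves this in rank one and for spaces arising from forms of $\mathbf{SL}_p$ with $p$ prime, the restriction being due to the Levi subgroups. Harris \cite{Har} observes that upper bounds of this kind follow from Michels' work for every group, and studies them at non-generic parameters for $\operatorname{SL}_n(\mathbb R)$. The lower bound for general $X$ appears to be new.

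\subsection{Outline of the proof}

Let $H$ be the Iwasawa projection, and let $\Psi(g) = \max_{a \in A} \nu(H(ga))$ be the height of the flat $gA$. Stationary phase turns the orbital integral at $g$ into an integral over $u\in K$ with phase $\Psi(ug)-\Psi(u)$. Our main observation is that the critical points of this phase need not be determined. The function $\Psi$ is right-invariant under $MA$, so the term $\Psi(ug)$ is killed by the vector field $L_Y$ for every $Y \in \Ad_g(\mathfrak m\oplus\mathfrak a)$. The derivative of the phase along $Y$ is therefore $-L_Y\Psi$, in which $g$ enters only through the linear parameter $Y$. One integration by parts then saves a power of $t$.

The resulting bound depends only on how far $\Ad_g$ moves the subspace $\mathfrak m\oplus\mathfrak a$. Levi subgroups are no longer exceptional, and the only Diophantine input is that a nonzero integer has absolute value at least $1$. The same argument with $K$ in place of $MA$ handles the ordinary trace formula, and the main term is the case $g=1$ of the same stationary phase formula.

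Two truncation arguments also disappear. We use a test function that is nonpositive on the spectrum outside the window, and an amplifier that is a finite Euler product.

Several ideas are borrowed. The comparison of trace formulas, the local factor of the amplifier and the use of the linear independence of roots as characters of $A$ come from \cite{Mic}. Integrating over the flats first is due to Marshall \cite{Mar} for $\operatorname{PGL}_2$ and to Michels in general. Lemma~\ref{lemcritical} is part of \cite[Theorem 1.2]{MicFlat}; we reprove it from the classical formula for the Hessian of a Busemann function (compare \cite[\S6]{DKV} and \cite{Dav}). Test functions that change sign at the edge of a window are familiar from work on low-lying zeros \cite{HR} and on sphere packings \cite{CE}. Resonators that are Euler products appear in \cite{AMM}. None of the results of these articles is assumed: what we quote is classical, and is stated where it is needed.

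\section{Preliminaries}\label{secprelim}

\subsection{Lie groups and Lie algebras}

Until the end of \S\ref{secorbital}, $G$ is any noncompact connected semisimple Lie group with finite center. Fix a Cartan involution $\theta$, with $\mathfrak g = \mathfrak k\oplus\mathfrak p$, and an Iwasawa decomposition $G = NAK$. Put $r = \dim A$ and $d = \dim N$, and define $H(g) \in \mathfrak a$ and $\kappa(g)\in K$ by $g \in N\exp(H(g))\kappa(g)$. The restricted roots $\alpha$, their root spaces $\mathfrak g_\alpha$, the half-sum $\rho$, the Weyl group $W$, the open chamber $\mathfrak a^+$ and the group $M = Z_K(A)$ are as usual.

We write $\langle\cdot,\cdot\rangle$ for the Killing form and use it to identify $\mathfrak a^*$ with $\mathfrak a$. Norms and orthogonality refer to $-\langle\cdot,\theta\,\cdot\rangle$, which agrees with the Killing form on $\mathfrak p$. We give $K$ and $M$ volume $1$, and $A \cong \mathfrak a$ the Euclidean measure. For $Y\in\mathfrak g$ put $L_Yf(g) = \frac{d}{ds}\big|_{s=0}f(ge^{sY})$.

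Let $\mathfrak h = \mathfrak m\oplus\mathfrak a$. Its normalizer in $G$ is $N_G(A) = N_K(A)A$, because $\mathfrak a$ is the set of $Y \in\mathfrak h$ for which $\ad_Y$ has real eigenvalues.

\subsection{Generic elements}

Let $\agen$ be the set of generic elements of $\mathfrak a^+$. Beyond regularity, we use genericity only through the next lemma.

\begin{lemma}\label{lemgeneric}
Let $\nu$ be generic and $S\in\Ad_K(\nu)$. If $\mathfrak a'\subset\mathfrak p$ is an $r$-dimensional abelian subspace orthogonal to $S$, then no nonzero element of $\mathfrak a'$ commutes with $S$.
\end{lemma}

\begin{proof}
We may assume that $S=\nu$. If $0\neq Y\in\mathfrak a'$ commutes with $\nu$, then $Y\in\mathfrak a$ by regularity. Let $\mathfrak z\subset\mathfrak a$ be the common kernel of the roots that vanish at $Y$. It commutes with the centralizer $\mathfrak h\oplus\bigoplus_{\alpha(Y)=0}\mathfrak g_\alpha$ of $Y$, and in particular with $\mathfrak a'$. As $\mathfrak a'$ is maximal abelian in $\mathfrak p$, we get $\mathfrak z\subset\mathfrak a'$. Hence $\nu\perp\mathfrak z$, so $\nu$ is in the span of the roots that vanish at $Y$. This span is a proper subspace, a contradiction.
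\end{proof}

\subsection{Spherical functions}

We recall some facts from \cite[Chapter IV, \S\S4--7]{Hel}. Put $e_\mu(g) = e^{\langle \rho+i\mu,H(g)\rangle}$ and $\varphi_\mu(g)=\int_K e_\mu(ug)\,du$. For real $\mu$ we have $|\varphi_\mu|\leq 1$ and
\begin{equation}\label{eqproduct}
\varphi_\mu(x^{-1}y) = \int_K \overline{e_\mu(ux)}\,e_\mu(uy)\,du \,.
\end{equation}
For $k\in C_c^\infty(K\backslash G/K)$ put $\widehat k(\mu) = \int_G k\,\varphi_{-\mu}$. With a suitable Haar measure,
\begin{equation}\label{eqinversion}
k(g) = \int_{\mathfrak a^+}\widehat k(\mu)\varphi_\mu(g)\beta(\mu)\,d\mu \,.
\end{equation}
Here $\beta(\mu)\ll(1+\lVert\mu\rVert)^d$, and $\beta(t\nu)\asymp t^d$ for $t\geq1$ and $\nu$ in a compact subset of $\mathfrak a^+$. By the Paley-Wiener theorem, the Euclidean Fourier transform of a $W$-invariant smooth function supported in a ball $\mathcal B\subset\mathfrak a$ around $0$ equals $\widehat k$ for some $k$ supported in $K\exp(\mathcal B)K$.

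\subsection{Maass forms and periods}\label{secmaass}

Let $\Gamma \subset G$ be a cocompact lattice and $X=\Gamma\backslash G/K$. A Maass form $f_j$ is a joint eigenfunction of the invariant differential operators. It has the same eigenvalues as some $\varphi_{\nu_j}$, with $\nu_j\in\mathfrak a_{\mathbb C}$ unique up to $W$, and unitarity gives $\overline{\nu_j}\in W\nu_j$. The condition $\lVert\nu_j-t\nu\rVert\leq C$ means that some $W$-translate of $\nu_j$ satisfies it. For an orthonormal basis of Maass forms we have the uniformly convergent pre-trace formula
\begin{equation}\label{eqpretrace}
\sum_j\widehat k(\nu_j)\overline{f_j(x)}f_j(y) = \sum_{\gamma\in\Gamma}k(x^{-1}\gamma y) \,.
\end{equation}

A compact maximal flat $\mathscr F$ is the image of a set $gA$ for which $\Gamma_0 = \Gamma\cap gMAg^{-1}$ is cocompact in $gMAg^{-1}$. The period $\mathscr P_{\mathscr F}(f)$ is the integral of $f$ over $\Gamma_0\backslash gMA$. The other usual normalizations differ from this one by a constant factor.

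The set of generic elements is stable under $W$ and $-1$. In both theorems we may therefore assume that $t\geq 0$ and $D\subset\agen$, and we do so from now on. All estimates are uniform in $\nu\in D$. For the lower bounds we may also assume that $t$ is large. Indeed, the constant function has nonzero period, hence so does some $f_j$, and after enlarging $C$ this $f_j$ belongs to every window with $t$ in a given bounded range.

\section{Mean square asymptotics for maximal flat periods}\label{secmean}

We state the two archimedean estimates, construct the test functions and deduce Theorem~\ref{thmmean}. The estimates are proved in \S\ref{secmodel} and \S\ref{secorbital}.

\subsection{Diagonal and off-diagonal estimates}

Given nonnegative $b_1,b_2\in C_c^\infty(A)$ and a continuous function $k$ on $G$, put
\[ J(k,g) = \int_{A\times A}b_1(a_1)b_2(a_2)\,k(a_1^{-1}ga_2)\,da_1\,da_2 \,. \]
For a subspace $\mathfrak s\subset\mathfrak g$, the failure of $g$ to normalize $\mathfrak s$ is measured by
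\[ \Delta_{\mathfrak s}(g) = \max\{\operatorname{dist}(\Ad_gZ,\mathfrak s) : Z\in\mathfrak s,\ \lVert Z\rVert=1\} \,. \]

\begin{proposition}\label{propmodel}
If $b_1(1)b_2(1)>0$, then $\operatorname{Re}J(\varphi_{t\nu},1)\asymp t^{-r}$ for large $t$.
\end{proposition}

\begin{proposition}\label{proporbital}
Let $\Omega\subset G$ be compact. For every sufficiently small $c>0$ we have, uniformly for $g\in\Omega$ and $t\geq1$,
\begin{equation}\label{eqorbital}
J(\varphi_{t\nu},g)\ll t^{-r-c/3}\Delta_{\mathfrak h}(g)^{-c} \qquad\text{and}\qquad \varphi_{t\nu}(g)\ll t^{-c/3}\Delta_{\mathfrak k}(g)^{-c} \,.
\end{equation}
\end{proposition}

Sharper forms of the second bound are known \cite{BP}, but this one comes out of the same proof as the first.

\subsection{Test functions}

\begin{lemma}\label{lemtest}
There is $C>0$ such that for $\nu\in D$ and large $t$ one can find $k^+,k^-\in C_c^\infty(K\backslash G/K)$, supported in a fixed compact set, with these properties.
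\begin{enumerate}
\item If $\overline\mu\in W\mu$, then $\widehat k^+(\mu)\geq0$ and $\widehat k^-(\mu)\leq\widehat k^+(\mu)$. Moreover $\widehat k^-(\mu)\leq0$, unless a $W$-translate of $\mu$ is within distance $C$ of $t\nu$.
\item $\int_Ak^\pm(a)\,da$ is positive and $\asymp t^{d-r}$, and $k^\pm(1)\ll t^d$.
\item For any $b_1$, $b_2$ and $\Omega$, the bounds \eqref{eqorbital} hold with $t^{-d}k^\pm$ in place of $\varphi_{t\nu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi_0$ be the Fourier transform of a radial function in $C_c^\infty(\mathfrak a)$, chosen so that $\chi_0\geq0$ on $\mathfrak a$ and $\chi_0\geq1$ on the unit ball. Let $I_1,\dots,I_r$ be real generators of the algebra of $W$-invariant polynomials. The fibers of $I=(I_1,\dots,I_r):\mathfrak a_{\mathbb C}\to\mathbb C^r$ are the $W$-orbits, and its Jacobian is nonzero at regular points \cite[Chapter 3]{Hum}. (For $\operatorname{PGL}_3(\mathbb R)$, take $\operatorname{tr}\mu^2$ and $\operatorname{tr}\mu^3$.) Put
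\[ \chi(\mu) = \sum_{w\in W}\chi_0(\mu-wt\nu) \,,\qquad Q(\mu) = t^2\sum_{i=1}^r\bigl(I_i(\mu/t)-I_i(\nu)\bigr)^2 \,. \]
By the Paley-Wiener theorem, $\chi^2$ and $Q\chi^2$ are the transforms of functions $k^+$ and $k'$ supported in a fixed compact set. We will take $k^- = k^+-\varepsilon k'$ for a small constant $\varepsilon>0$.

For $\mu\in\mathfrak a^+$, the point of $Wt\nu$ closest to $\mu$ is $t\nu$, and Taylor's formula bounds $Q(\mu)$ by a fixed polynomial in $\lVert\mu-t\nu\rVert$. So both transforms are $O_m((1+\lVert\mu-t\nu\rVert)^{-m})$ on $\mathfrak a^+$, for every $m$. For $k\in\{k^+,k'\}$, formula \eqref{eqinversion} gives
\[ k(g) = \int_{\lVert\mu-t\nu\rVert\leq\sqrt t}\widehat k(\mu)\varphi_\mu(g)\beta(\mu)\,d\mu+O_m(t^{-m}) \,. \]
In this integral $\mu/t$ stays in a fixed compact subset of $\agen$, and $\beta(\mu)\asymp t^d$. Hence $k(1)\ll t^d$, and Proposition~\ref{proporbital} gives (iii).

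For (ii), choose $b_1$ with $b_1(1)>0$ and integral $1$, and $b_2$ equal to $1$ on $\supp(b_1)\cdot\Omega_A$, where $\Omega_A\subset A$ is a fixed compact set containing $1$ and $A\cap\supp k$. Then $\int_Ak = J(k,1)$. This number is real, because $k(g^{-1})=\overline{k(g)}$. Since $\chi\geq1$ on the unit ball around $t\nu$, Proposition~\ref{propmodel} gives $\int_Ak^+\asymp t^{d-r}$ and $\int_Ak'\ll t^{d-r}$. Thus (ii) holds once $\varepsilon$ is small enough.

Finally, suppose that $\overline\mu\in W\mu$. Then $\chi(\mu)$ and the $I_i(\mu/t)$ are real, so $\chi(\mu)^2$ and $Q(\mu)$ are nonnegative. If $\widehat k^-(\mu) = (1-\varepsilon Q(\mu))\chi(\mu)^2$ is positive, then $\lVert I(\mu/t)-I(\nu)\rVert<\varepsilon^{-1/2}t^{-1}$. For large $t$, the inverse function theorem provides $\nu'=\nu+O(1/t)$ with $I(\nu')=I(\mu/t)$. Then $\mu\in Wt\nu'$, which proves (i).
\end{proof}

\subsection{Proof of Theorem~\ref{thmmean}}

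This subsection is not needed for Theorem~\ref{thmmain}. Conjugating $\Gamma$, assume that $\mathscr F$ is the image of $A$. Integrate \eqref{eqpretrace}, with $k=k^\pm$, over $(\Gamma_0\backslash MA)^2$. The terms with $\gamma\in N_G(A) = N_K(A)A$ unfold to a fixed positive multiple of $\int_Ak^\pm$. The sum of the other terms is a function on $(A/\Lambda)^2$, where the lattice $\Lambda$ is the projection of $\Gamma_0$ to $A$. Its integral is $\sum_{\gamma\notin N_G(A)}J(k^\pm,\gamma)$, where $b_1=b_2$ is a function whose $\Lambda$-translates sum to a suitable constant. Only a fixed finite set of $\gamma$ contributes, and each has $\Delta_{\mathfrak h}(\gamma)>0$. Lemma~\ref{lemtest} therefore gives, for large $t$,
\[ \sum_j\widehat k^\pm(\nu_j)\lvert\mathscr P_{\mathscr F}(f_j)\rvert^2\asymp t^{d-r} \,, \]
the sum being positive. The lower bound follows, because $\widehat k^-(\nu_j)\leq\chi(\nu_j)^2\ll1$ inside the window and $\widehat k^-(\nu_j)\leq0$ outside it.

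For the upper bound, let $C\geq1$ be arbitrary and build $k^+$ from $\chi_0(\cdot/C)$ instead of $\chi_0$. Then $\widehat k^+\geq1$ at the real points of the window. For large $t$ all $\nu_j$ in the window are real, since $\overline{\nu_j}=w\nu_j$ implies $\lVert wt\nu-t\nu\rVert\leq2C$ and so $w=1$. This proves the upper bound for large $t$, and for bounded $t$ it is trivial. \qed

\section{Archimedean model integrals}\label{secmodel}

We prove Proposition~\ref{propmodel} by way of a formula for $J(\varphi_{t\nu},g)$ that holds for all $g$.

\subsection{Extremal points on maximal flats}

For $\nu\in\agen$ and $g \in G$ put
\[ \Phi(g) = \langle\nu,H(g)\rangle \,,\qquad S(g) = \Ad_{\kappa(g)}^{-1}(\nu) \in \mathfrak p \,. \]
We omit $\nu$ from the notation. If $Y\in\mathfrak g$ and $Y'=\Ad_{\kappa(g)}Y$, then
\begin{equation}\label{eqiwasawa}
H(ge^{sY}) = H(g)+H(e^{sY'}) \,,\qquad \kappa(ge^{sY}) = \kappa(e^{sY'})\kappa(g) \,.
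\end{equation}
The differentials of $H$ and $\kappa$ at the identity are the projections of $\mathfrak n\oplus\mathfrak a\oplus\mathfrak k$ onto $\mathfrak a$ and $\mathfrak k$. Since $\langle\nu,\mathfrak n\oplus\mathfrak k\rangle=0$, we get
\begin{equation}\label{eqgradient}
L_Y\Phi(g) = \langle\nu,Y'\rangle = \langle S(g),Y\rangle \,.
\end{equation}
Call $g$ \emph{centered} if $S(g)\perp\mathfrak a$. By \eqref{eqgradient}, the function $a\mapsto\Phi(ga)$ on $A$ is critical exactly at those $a$ for which $ga$ is centered.

\begin{lemma}\label{lemcritical}
Any critical point of $a\mapsto\Phi(ga)$ has negative definite Hessian, is the only critical point, and is a global maximum. Moreover, $K$ contains a centered element.
\end{lemma}

\begin{proof}
Let $Y\in\mathfrak a$ and write $Y' = Y_0+\sum_{\alpha>0}(Y_\alpha-\theta Y_\alpha)$, with $Y_0\in\mathfrak a$ and $Y_\alpha\in\mathfrak g_\alpha$. The Iwasawa $\mathfrak k$-component of $Y'$ is $Z=-\sum_{\alpha>0}(Y_\alpha+\theta Y_\alpha)$. By \eqref{eqiwasawa} and \eqref{eqgradient},
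\[ L_Y^2\Phi(g) = \langle\nu,[Z,Y']\rangle = \langle[\nu,Z],Y'\rangle = -\sum_{\alpha>0}\alpha(\nu)\lVert Y_\alpha-\theta Y_\alpha\rVert^2\leq0 \,. \]
So our function is concave in $\log a$. Equality holds only if $Y'\in\mathfrak a$, in which case $[Y,S(g)]=0$. When $g$ is centered, this forces $Y=0$ by Lemma~\ref{lemgeneric}. The first assertion follows.

Kostant's convexity theorem \cite[Theorem 8.2]{Kos} states that the orthogonal projection of $\Ad_K(\nu)$ to $\mathfrak a$ is the convex hull of $W\nu$. This hull contains the average of $W\nu$, which is $0$. That is the second assertion.
\end{proof}

Let $U\subset\agen\times G$ be the set of $(\nu,g)$ for which the critical point exists. Call this point $\xi=\xi(g)$, and put
\[ \Psi(g) = \Phi(g\xi) = \max_{a\in A}\Phi(ga) \,. \]
By the implicit function theorem, $U$ is open and $\xi$ and $\Psi$ are real analytic on it. The set $U$ is stable under $NA$ on the left and $MA$ on the right, and for $n \in N$, $a\in A$ we have
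\begin{equation}\label{eqequivariance}
\begin{aligned}
\Phi(nagu) &= \langle\nu,\log a\rangle+\Phi(g) && (u\in K) \,,\\
\Psi(nagh) &= \langle\nu,\log a\rangle+\Psi(g) && (h\in MA) \,.
\end{aligned}
\end{equation}

\subsection{Stationary phase}

For $i=1,2$ define a function on $U$ by
\[ B_i(g) = (2\pi)^{r/2}\,b_i(\xi)\,e^{\langle\rho,H(g\xi)\rangle}\,\lvert\det\operatorname{Hess}\rvert^{-1/2} \,, \]
where $\operatorname{Hess}$ is the Hessian of $a\mapsto\Phi(ga)$ at $\xi$. It vanishes outside the set $U_i \subset U$ of those $(\nu,g)$ for which $ga$ is centered for some $a\in\supp b_i$. As $\supp b_i$ is compact, $U_i$ is closed in $\agen\times G$. So $B_i$ extends by zero to a smooth function on $\agen\times G$ with support in $U$.

\begin{lemma}\label{lemstationary}
Uniformly for $g$ in a compact set and $t\geq1$,
\[ J(\varphi_{t\nu},g) = t^{-r}\int_Ke^{it(\Psi(ug)-\Psi(u))}B_1(u)B_2(ug)\,du+O(t^{-r-1}) \,. \]
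\end{lemma}

\begin{proof}
Put $w_i(x) = \int_Ab_i(a)e_{t\nu}(xa)\,da$. By \eqref{eqproduct}, $J(\varphi_{t\nu},g) = \int_K\overline{w_1(u)}w_2(ug)\,du$. It is thus enough to show that
\[ w_i(x) = e^{-\pi i r/4}\,t^{-r/2}e^{it\Psi(x)}B_i(x)+O(t^{-r/2-1}) \]
locally uniformly in $(\nu,x)$. On $U$ this is the stationary phase formula with parameters, at the unique and nondegenerate critical point \cite[Theorems 7.7.1 and 7.7.6]{Hor}. On the complement of $U_i$ the phase has no critical point in $\supp b_i$, so $w_i$ decays rapidly in $t$, while $B_i=0$. These two open sets cover $\agen\times G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propmodel}]
For $g=1$ the integral in Lemma~\ref{lemstationary} is $\int_KB_1B_2$. The integrand is nonnegative, and it is positive at a centered element of $K$, where $\xi=1$. So the integral is a positive continuous function of $\nu\in D$.
\end{proof}

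\section{Bounds for orbital integrals}\label{secorbital}

We now prove Proposition~\ref{proporbital}. Throughout this section $(F,\mathfrak s)$ stands for either $(\Phi,\mathfrak k)$ or $(\Psi,\mathfrak h)$. By \eqref{eqequivariance}, the functions $L_YF$ are left $NA$-invariant, and $L_YF=0$ for $Y\in\mathfrak s$.

\subsection{Symmetries of the height functions}

The function $F$ has no further symmetries, even locally.

\begin{lemma}\label{lemsymmetry}
Let $\nu\in\agen$ and $Y\in\mathfrak g-\mathfrak s$. Then $L_YF$ does not vanish identically on any nonempty open subset of its domain in $G$.
\end{lemma}

\begin{proof}
Suppose that it does, and take first $F=\Phi$. By \eqref{eqgradient} and analyticity, $\langle\Ad_K(\nu),Y\rangle=0$. The span of $\Ad_K(\nu)$ contains each root $\alpha$, because $\nu$ minus its reflection in $\alpha$ is a nonzero multiple of $\alpha$. It therefore contains $\Ad_K(\mathfrak a)=\mathfrak p$. So $Y\in\mathfrak k$, a contradiction.

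Now take $F=\Psi$, and let $Y_\alpha$ be the component of $Y$ in $\mathfrak g_\alpha$. At a centered point $x$ the nonnegative function $\Psi-\Phi$ vanishes, so $\Psi$ and $\Phi$ have the same differential there. Right $A$-invariance and \eqref{eqgradient} give
\[ L_Y\Psi(xa) = L_{\Ad_aY}\Psi(x) = \langle S(x),\Ad_aY\rangle = \sum_\alpha e^{\alpha(\log a)}\langle S(x),Y_\alpha\rangle \,. \]
Our open set contains a point $x_0a_0$ with $x_0$ centered and $a_0\in A$. Distinct exponentials are linearly independent on any neighborhood of $a_0$. Hence $\langle S(x),Y_\alpha\rangle=0$ for all $\alpha$ and all centered $x$ near $x_0$. Choose $\alpha$ with $Y_\alpha\neq0$, and put $P=Y_\alpha-\theta Y_\alpha \in\mathfrak p - \mathfrak a$. Then $S(x)\perp P$ for these $x$.

Put $S_0=S(x_0)$. For $Z\in\mathfrak p$ consider the function
\[ \ell_Z(u) = \langle S(x_0u),Z\rangle = \langle S_0,\Ad_uZ\rangle \]
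on $K$. Its differential at $u=1$ is the pairing with $[Z,S_0]\in\mathfrak k$. By Lemma~\ref{lemgeneric}, the $\ell_Z$ with $Z$ in a basis of $\mathfrak a$ have independent differentials at $1$. We have just shown that $\ell_P$ vanishes on their common zero set near $1$. By Lagrange multipliers there is $Z\in\mathfrak a$ with $[P+Z,S_0]=0$. But $\ker(\alpha)\oplus\mathbb R(P+Z)$ is an $r$-dimensional abelian subspace of $\mathfrak p$ orthogonal to $S_0$. This contradicts Lemma~\ref{lemgeneric}.
\end{proof}

\begin{remark}
For $\operatorname{PGL}_3(\mathbb R)$ the last paragraph can be skipped. There $S_0$ is a symmetric $3\times 3$ matrix with zero diagonal, and genericity implies that $\det S_0\neq0$. As $\det S_0$ is twice the product of the entries above the diagonal, no $\langle S_0,Y_\alpha\rangle$ with $Y_\alpha\neq0$ can vanish.
\end{remark}

The following standard fact makes such non-vanishing statements quantitative.

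\begin{lemma}\label{lemintegrable}
Let $f(x,y)$ be real analytic on an open subset of a product of two analytic manifolds, the first of which carries a smooth measure. Suppose that no $f(\cdot,y)$ vanishes identically on a nonempty open set. If $\mathcal K$ is a compact subset of the domain of $f$, then for all sufficiently small $c>0$,
\[ \sup_y\int_{\{x\,:\,(x,y)\in\mathcal K\}}|f(x,y)|^{-c}\,dx<\infty \,. \]
\end{lemma}

\begin{proof}
By compactness it suffices to work near a zero of $f$. Choose coordinates centered there such that $f$ is not identically zero on the $x_1$-axis. By the Weierstrass preparation theorem, $|f|\asymp\prod_{i=1}^m|x_1-z_i|$ locally, with complex numbers $z_i$ that depend on the other variables. Then $|f|^{-c}\ll\sum_i|x_1-\operatorname{Re}z_i|^{-mc}$. For $c<1/m$, the integral of this in $x_1$ is uniformly bounded.
\end{proof}

\subsection{Proof of Proposition~\ref{proporbital}}

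Put $\phi(x) = F(xg)-F(x)$ and $B(u) = B_1(u)B_2(ug)$. For $F=\Psi$ the $B_i$ are those of Lemma~\ref{lemstationary}. For $F=\Phi$ we take $B_1=1$ and $B_2=e^{\langle\rho,H(\cdot)\rangle}$, so that $\int_Ke^{it\phi}B = \varphi_{t\nu}(g)$. Write $\Delta=\Delta_{\mathfrak s}(g)$, which is bounded on $\Omega$ and may be assumed nonzero, and put $\eta=t^{-1/3}$. Both bounds in \eqref{eqorbital} will follow from
\begin{equation}\label{eqgoal}
\int_Ke^{it\phi}B\ll(\eta/\Delta)^c \,.
\end{equation}

Choose a unit vector $Z\in\mathfrak s$ attaining the maximum in the definition of $\Delta$. Then $Y=\Ad_gZ$ lies in $\Delta Y_1+\mathfrak s$ for a unit vector $Y_1\perp\mathfrak s$. Since $F(xe^{sY}g) = F(xge^{sZ}) = F(xg)$, we have
\[ L_Y\phi = -L_YF = -\Delta\,L_{Y_1}F \,. \]
By \eqref{eqequivariance} we have $\phi=\phi\circ\kappa$. As $Y$ is bounded, the gradient of $\phi$ on $K$ satisfies
\begin{equation}\label{eqlower}
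\lVert\nabla\phi(u)\rVert\gg\Delta\,\lvert L_{Y_1}F(u)\rvert \,.
\end{equation}

Using $\lVert\nabla\phi\rVert^2e^{it\phi} = (it)^{-1}\nabla\phi\cdot\nabla e^{it\phi}$ and integrating by parts, we find
\[ \int_Ke^{it\phi}B = \int_Ke^{it\phi}\frac{\eta^2B}{\eta^2+\lVert\nabla\phi\rVert^2}+\frac it\int_Ke^{it\phi}\operatorname{div}\left(\frac{B\,\nabla\phi}{\eta^2+\lVert\nabla\phi\rVert^2}\right) . \]
The support of $B$ in $D\times\Omega\times K$ is a compact subset of the domain of $\phi$, so the derivatives of $\phi$ and $B$ are uniformly bounded on it. The second term is therefore $O(t^{-1}\eta^{-2})=O(\eta)$. For $0<c\leq1$ we have $\eta^2/(\eta^2+\lVert\nabla\phi\rVert^2)\leq(\eta/\lVert\nabla\phi\rVert)^c$. By \eqref{eqlower}, the first term is
\[ \ll(\eta/\Delta)^c\int_{\{u \in K\,:\,(\nu,u)\in\supp B_1\}}\lvert L_{Y_1}F(u)\rvert^{-c}\,du \,. \]
By Lemma~\ref{lemsymmetry} and left $NA$-invariance, $L_{Y_1}F$ vanishes on no nonempty open subset of $K$. Lemma~\ref{lemintegrable}, with parameter $y=(\nu,Y_1)$, shows that the last integral is uniformly bounded when $c$ is small. This proves \eqref{eqgoal}. \qed

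\section{Extreme values of toric periods}\label{secextreme}

\subsection{Adelic setup}\label{secadelic}

Let $\mathbf G$ and $\mathbf H$ be as in Theorem~\ref{thmmain}. The noncompact real form $G=\mathbf G(\mathbb R)$ is $\operatorname{PGL}_3(\mathbb R)$ or $\operatorname{PU}(2,1)$. Both are connected with trivial center, so the preceding sections apply. Let $\mathbb A = \mathbb R\times\mathbb A_f$ be the adeles of $\mathbb Q$. By anisotropy, $[\mathbf G]=\mathbf G(\mathbb Q)\backslash\mathbf G(\mathbb A)$ and $[\mathbf H]=\mathbf H(\mathbb Q)\backslash\mathbf H(\mathbb A)$ are compact \cite[Theorem 5.5]{PR}.

The space $X$ is $[\mathbf G]/KK_f$ for a compact open subgroup $K_f=\prod_pK_p$ of $\mathbf G(\mathbb A_f)$. We give $K_p$ and $K_p\cap\mathbf H(\mathbb Q_p)$ volume $1$. The $f_j$ are Maass forms that are also eigenfunctions of $C_c^\infty(K_p\backslash\mathbf G(\mathbb Q_p)/K_p)$ for all $p$ outside a fixed finite set. Their periods are
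\[ \mathscr P_{\mathbf H}(f_j) = \int_{[\mathbf H]}f_j(hg_\infty)\,dh \,, \]
where $g_\infty\in G$ satisfies $g_\infty Ag_\infty^{-1}\subset\mathbf H(\mathbb R)$. Conjugating the Iwasawa decomposition and translating the $f_j$, we may assume that $g_\infty=1$. In both real forms $\mathfrak a$ contains a matrix with three distinct eigenvalues, so the centralizer of $A$ in $\mathbf G$ is a maximal torus. Thus $\mathbf H(\mathbb R)=MA$, with Lie algebra $\mathfrak h$.

Fix a $\mathbb Q$-basis of $\operatorname{Lie}(\mathbf G)$ whose first two vectors span $\operatorname{Lie}(\mathbf H)$, and regard $\Ad$ as an injective homomorphism $\mathbf G\to\mathbf{GL}_8$. By an \emph{amplifier with denominator $q \in \mathbb N$} we mean a compactly supported bi-$K_f$-invariant function $k_f$ on $\mathbf G(\mathbb A_f)$ such that:
\begin{itemize}
\item each $f_j$ is an eigenfunction of convolution by $k_f$, with eigenvalue $R_j\geq0$;
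\item $0\leq k_f\leq k_f(1)=1$;
\item $q\Ad_g$ has entries in $\widehat{\mathbb Z}$ whenever $k_f(g)\neq0$.
\end{itemize}
With $k^\pm$ as in Lemma~\ref{lemtest}, the adelic form of \eqref{eqpretrace} is
\begin{equation}\label{eqadelic}
\sum_j\widehat k^\pm(\nu_j)R_j\overline{f_j(x)}f_j(y) = \sum_{\gamma\in\mathbf G(\mathbb Q)}(k^\pm\otimes k_f)(x^{-1}\gamma y) \,.
\end{equation}

\subsection{Comparison of trace formulas}

\begin{proposition}\label{propcomparison}
There are $C,\delta>0$ such that, for large $t$ and every amplifier $k_f$ with denominator $q\leq t^\delta$,
\[ \max_{\lVert\nu_j-t\nu\rVert\leq C}t^r\lvert\mathscr P_{\mathbf H}(f_j)\rvert^2\gg\int_{\mathbf H(\mathbb A_f)}k_f \,. \]
The implied constant does not depend on $k_f$.
\end{proposition}

For the ordinary trace formula we need to know that few conjugates of a nontrivial element lie close to $K$. Let $T_g$ be the traceless part of $\Ad_g$. It is nonzero for $g\neq1$, since the only scalar automorphism of $\mathfrak g$ is the identity.

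\begin{lemma}\label{lemconjugates}
Let $\Omega\subset G$ be compact. For all sufficiently small $c>0$ we have
\[ \int_\Omega\Delta_{\mathfrak k}(x^{-1}gx)^{-c}\,dx\ll\lVert T_g\rVert^{-c} \]
uniformly for $g \in G - \{1\}$.
\end{lemma}

\begin{proof}
The operator norm of the commutator $[\theta,\Ad_g]$ is $2\Delta_{\mathfrak k}(g)$. Indeed, both are bi-$K$-invariant in $g$, and for $g\in A$ the operator $\Ad_g$ is symmetric, so its blocks $\mathfrak k\to\mathfrak p$ and $\mathfrak p\to\mathfrak k$ have the same norm. Let $f(x,T)$ be the squared Hilbert-Schmidt norm of $[\theta,\Ad_x^{-1}T\Ad_x]$, where $T$ runs over the unit sphere in the traceless endomorphisms of $\mathfrak g$. Then
\[ \Delta_{\mathfrak k}(x^{-1}gx)^2\asymp\lVert T_g\rVert^2f(x,T_g/\lVert T_g\rVert) \,. \]
By Lemma~\ref{lemintegrable} and the connectedness of $G$, it suffices to show that no $f(\cdot,T)$ is identically zero. If it were, $T$ would commute with $\theta$ and with $\Ad_x\theta\Ad_x^{-1}=\Ad_{x^2}\theta$ for all $x\in\exp\mathfrak p$. It would then commute with $\ad\mathfrak p$, which generates $\ad\mathfrak g$. As $\mathfrak g_{\mathbb C}$ is simple, $T$ would be scalar by Schur's lemma, hence zero.
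\end{proof}

\begin{proof}[Proof of Proposition~\ref{propcomparison}]
Let $x$ and $y$ range over a fixed compact subset of $\mathbf G(\mathbb A)$. If $\gamma$ contributes to \eqref{eqadelic}, then the entries of $\Ad_\gamma$ are bounded and lie in $(q_1q)^{-1}\mathbb Z$, for a fixed integer $q_1$. There are $O(q^{64})$ such $\gamma$, and they satisfy
\begin{equation}\label{eqdiophantine}
\lVert T_\gamma\rVert\gg1/q\quad\text{if }\gamma\neq1 \,,\qquad\Delta_{\mathfrak h}(\gamma)\gg1/q\quad\text{if }\gamma\notin N_G(A) \,.
\end{equation}
For the second bound, note that if $\Ad_\gamma$ does not preserve $\mathfrak h$, then its lower left $6\times2$ block has a nonzero entry. Fix a sufficiently small $c \in (0,1]$ and put $\delta=c/200$, so that $q^{65}t^{-c/3}\to0$ as $t \to \infty$.

\emph{The trace formula.} Integrate \eqref{eqadelic} for $k^+$ over $x=y\in[\mathbf G]$. The identity contributes $O(t^d)$. By Lemma~\ref{lemtest}(iii), Lemma~\ref{lemconjugates} and \eqref{eqdiophantine}, every other $\gamma$ contributes $O(q\,t^{d-c/3})$. Hence
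\begin{equation}\label{eqtrace}
\sum_j\widehat k^+(\nu_j)R_j\ll t^d \,.
\end{equation}

\emph{The relative trace formula.} Integrate \eqref{eqadelic} for $k^-$ over $(x,y)\in[\mathbf H]^2$. Let $\mathcal N=\mathbf G(\mathbb Q)\cap N_G(A)$, which is the normalizer of $\mathbf H$ in $\mathbf G(\mathbb Q)$. Because $N_G(A)=N_K(A)A$, the terms with $\gamma\in\mathcal N$ unfold to
\[ \Vol([\mathbf H])\int_Ak^-(a)\,da\sum_{\gamma\in\mathcal N/\mathbf H(\mathbb Q)}\int_{\mathbf H(\mathbb A_f)}k_f(\gamma h)\,dh \,. \]
All terms are nonnegative, and the one with $\gamma=1$ is $\gg t^{d-r}\int_{\mathbf H(\mathbb A_f)}k_f$.

The sum over $\gamma\notin\mathcal N$ is, in each variable, a function on the compact abelian group $[\mathbf H]/M(K_f\cap\mathbf H(\mathbb A_f))$. The group $A$ maps to it with discrete kernel and open image. So the kernel is a lattice, and the image has finitely many cosets, with representatives $h_i\in\mathbf H(\mathbb A_f)$. Take for $b_1=b_2$ a function whose translates under this lattice sum to a suitable constant. The remaining terms then contribute
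\[ \sum_{i,i'}\sum_{\gamma\notin\mathcal N}k_f(h_i^{-1}\gamma h_{i'})\,J(k^-,\gamma)\ll q^{65}\,t^{d-r-c/3} = o(t^{d-r}) \,, \]
by Lemma~\ref{lemtest}(iii) and \eqref{eqdiophantine}. Since $\int_{\mathbf H(\mathbb A_f)}k_f\geq k_f(1)=1$, there is a constant $c_1>0$ such that, for large $t$,
\begin{equation}\label{eqrelative}
\sum_j\widehat k^-(\nu_j)R_j\lvert\mathscr P_{\mathbf H}(f_j)\rvert^2\geq c_1t^{d-r}\int_{\mathbf H(\mathbb A_f)}k_f \,.
\end{equation}

By Lemma~\ref{lemtest}(i), the left-hand side of \eqref{eqrelative} is at most
\[ \max_{\lVert\nu_j-t\nu\rVert\leq C}\lvert\mathscr P_{\mathbf H}(f_j)\rvert^2\cdot\sum_j\widehat k^+(\nu_j)R_j \,, \]
and the window is nonempty because that side is positive. Now apply \eqref{eqtrace}.
\end{proof}

\subsection{Amplification}

The last ingredient is proved in \S\ref{secamplifier}.

\begin{proposition}\label{propamplifier}
For every $z\geq3$ there is an amplifier $k_f$ with denominator $q\ll16^z$ such that $\int_{\mathbf H(\mathbb A_f)}k_f\gg(\log z)^{6/[E:\mathbb Q]}$.
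\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By \S\ref{secmaass} we may assume that $t$ is large. Take $z=\frac\delta3\log t$ in Proposition~\ref{propamplifier}. Then $q\leq t^\delta$ and $\log z\sim\log\log t$, and Proposition~\ref{propcomparison} gives the theorem.
\end{proof}

\section{Construction of amplifiers}\label{secamplifier}

\begin{proof}[Proof of Proposition~\ref{propamplifier}]
Since $E$ splits $\mathbf H$, the pair $(\mathbf G,\mathbf H)$ is isomorphic over $E$ to $\mathbf{PGL}_3$ with its diagonal torus. For any fixed integral model of $\mathbf G$, the isomorphism and its inverse are integral at almost all primes, and $K_p=\mathbf G(\mathbb Z_p)$ for almost all $p$. Hence, for all but finitely many $p$ that split completely in $E$, an embedding $E\to\mathbb Q_p$ identifies $\mathbf G(\mathbb Q_p)$ with $\operatorname{PGL}_3(\mathbb Q_p)$ in such a way that $K_p$ becomes $\operatorname{PGL}_3(\mathbb Z_p)$, the group $\mathbf H(\mathbb Q_p)$ becomes the diagonal torus, and our basis of the Lie algebra spans $\mathfrak{pgl}_3(\mathbb Z_p)$. Call such a prime \emph{good} if the $f_j$ are Hecke eigenfunctions at $p$.

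Let $p$ be good, and let $\tau$ be the characteristic function of the union of the two double cosets $K_p\operatorname{diag}(p,1,1)^{\pm1}K_p$. Identify $\mathbf G(\mathbb Q_p)/K_p$ with the set of homothety classes of lattices in $\mathbb Q_p^3$. Then $\tau$ is the adjacency operator of the graph in which two classes are joined when they have representatives with $pL\subsetneq L'\subsetneq L$. The neighbors of $\mathbb Z_p^3$ are the points and the lines of $\mathbb P^2(\mathbb F_p)$, and two of them are adjacent exactly when they are an incident point and line. So there are $2(p^2+p+1)$ neighbors, each adjacent to $p+1$ of the others. Six of them, the coordinate points and lines, lie in the orbit of $\mathbb Z_p^3$ under the diagonal torus.

Following \cite[\S8.2]{Mic}, put $\omega=p\,1_{K_p}+\tau$, so that $\omega*\omega = p^2 1_{K_p}+2p\tau+\tau*\tau$. Counting paths of length two, we see that $\omega*\omega$ equals $3p^2+2p+2$ at the identity and $3p+1$ at each neighbor. Let
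\[ k_p = \frac{\omega*\omega}{3p^2+2p+2} \,. \]
As $\omega$ is nonnegative and self-adjoint, $k_p$ has nonnegative eigenvalues, and $0\leq k_p\leq k_p(1)=1$ by Cauchy-Schwarz. The matrix $p\Ad_g$ is $p$-integral on the support of $\omega$, so $p^2\Ad_g$ is $p$-integral on the support of $k_p$. Finally,
\[ \int_{\mathbf H(\mathbb Q_p)}k_p\geq1+\frac{6(3p+1)}{3p^2+2p+2}\geq1+\frac6{p+1} \,. \]

Let $k_f$ be the product of the $k_p$ over the good primes $p\leq z$ and of $1_{K_p}$ over all other primes. It is an amplifier with denominator $q=q_0\prod_{p\leq z}p^2\leq q_0\,16^z$, where the fixed integer $q_0$ clears the denominators of $\Ad(K_f)$.

Mertens' theorem for the number field $E$ states that $\sum_{\mathrm N\mathfrak q\leq z}1/\mathrm N\mathfrak q=\log\log z+O(1)$, the sum being over prime ideals \cite{Ros}. The extension $E/\mathbb Q$ is Galois, so its unramified primes of degree one are those above the completely split $p$, and there are $[E:\mathbb Q]$ of them above each. The other primes contribute $O(1)$. Therefore
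\[ \log\int_{\mathbf H(\mathbb A_f)}k_f\geq\sum_{\substack{p\leq z\\ p\text{ good}}}\log\left(1+\frac6{p+1}\right) = \frac6{[E:\mathbb Q]}\log\log z+O(1) \,. \qedhere \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} C.~Aistleitner, K.~Mahatab and M.~Munsch, \emph{Extreme values of the Riemann zeta function on the 1-line}, Int. Math. Res. Not. IMRN (2019), 6924--6932.

\bibitem{BP} V.~Blomer and A.~Pohl, \emph{The sup-norm problem on the Siegel modular space of rank two}, Amer. J. Math. \textbf{138} (2016), 999--1027.

\bibitem{BM} F.~Brumley and S.~Marshall, \emph{Lower bounds for Maass forms on semisimple groups}, Compos. Math. \textbf{156} (2020), 959--1003.

\bibitem{CE} H.~Cohn and N.~Elkies, \emph{New upper bounds on sphere packings I}, Ann. of Math. \textbf{157} (2003), 689--714.

\bibitem{Dav} C.~Davalo, \emph{Nearly geodesic immersions and domains of discontinuity}, arXiv:2303.11260.

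\bibitem{DKV} J.~J. Duistermaat, J.~A.~C. Kolk and V.~S. Varadarajan, \emph{Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups}, Compositio Math. \textbf{49} (1983), 309--398.

\bibitem{Har} P.~Harris, \emph{Uniform bounds for maximal flat periods on $SL(n,\mathbb R)$}, arXiv:2410.15450.

\bibitem{Hel} S.~Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{HR} C.~P. Hughes and Z.~Rudnick, \emph{Linear statistics of low-lying zeros of $L$-functions}, Q. J. Math. \textbf{54} (2003), 309--333.

\bibitem{Hum} J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{IS} H.~Iwaniec and P.~Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. \textbf{141} (1995), 301--320.

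\bibitem{Kos} B.~Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 413--455.

\bibitem{Mar} S.~Marshall, \emph{Geodesic restrictions of arithmetic eigenfunctions}, Duke Math. J. \textbf{165} (2016), 463--508.

\bibitem{MicGeo} B.~Michels, \emph{Extreme values of geodesic periods on arithmetic hyperbolic surfaces}, arXiv:2002.05080.

\bibitem{MicFlat} B.~Michels, \emph{The geometry of maximal flat submanifolds of symmetric spaces}, arXiv:2206.07408.

\bibitem{Mic} B.~Michels, \emph{The maximal growth of toric periods and oscillatory integrals for maximal flat submanifolds}, arXiv:2206.07409.

\bibitem{Mil} D.~Mili\'cevi\'c, \emph{Large values of eigenfunctions on arithmetic hyperbolic surfaces}, Duke Math. J. \textbf{155} (2010), 365--401.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

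\bibitem{Ros} M.~Rosen, \emph{A generalization of Mertens' theorem}, J. Ramanujan Math. Soc. \textbf{14} (1999), 1--19.

\bibitem{Sou} K.~Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008), 467--486.

\end{thebibliography}

\end{document}
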